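# A short proof of the continuity of the biaccessibility dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao recently proved that the Hausdorff dimension of the set of biaccessible angles is continuous on the space of all polynomials of degree $d$. We give a short direct proof. We show that this dimension is the growth rate of the number of periodic points at which two periodic rays land, uniformly in the polynomial. Continuity then follows from the classical stability of periodic rays. The proof uses only base-$d$ expansions, inverse branches on strips between rays, and counting.

## 1. Introduction

Fix $d\ge2$. Let $\mathcal P_d$ be the space of monic centered polynomials of degree $d$, and let $\sigma(\theta)=d\theta \bmod 1$. For $f\in\mathcal P_d$, let $B(f)$ be the set of angles whose external rays are smooth and land at a point receiving at least two smooth rays. Put
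$$\delta(f)=\dim_H B(f).$$
The Julia set need not be connected or locally connected.

**Theorem 1** (Gao [Ga, Theorem 1.1]). *The function $\delta$ is continuous on $\mathcal P_d$.*

### Previous work

For postcritically finite $f$, the number $\delta(f)\log d$ is Thurston's core entropy (see [Th, GT]). Tiozzo [Ti] and Dudko and Schleicher [DS] proved that quadratic core entropy is continuous. Together with Jung's appendix to [DS], this gives the continuity of $\delta$ on the Mandelbrot set. Gao and Tiozzo [GT] proved that combinatorial core entropy is continuous on critical portraits of every degree. Kewarth [Ke] has since found its local Hölder exponent for unicritical portraits of positive entropy.

To my knowledge, the only previous proof of Theorem 1 is Gao's. It passes from $f$ to a perfect invariant lamination, a marked topological polynomial, two further quotients, and an infinite separation graph. It proves an entropy–dimension formula for these models and invokes the continuity of graph growth rates from [GT]. It then returns to the rays of $f$ by means of straightening and a theorem on periodic unions of impressions.

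### What is new

The proof given here uses none of these models or results. Let $p_n(f)$ be the number of points that are the landing point of at least two smooth rays whose angles are fixed by $\sigma^n$. We prove the following uniform estimates, which appear to be new.

**Theorem 2.**

(a) *For all $f\in\mathcal P_d$ and $n\ge1$,*
$$p_n(f)\le 4d^3n^2\,d^{\,n\delta(f)}.$$

(b) *For every $\varepsilon>0$ there is an integer $q=q(d,\varepsilon)\ge 1$ such that, for all $f\in\mathcal P_d$ and all positive multiples $n$ of $q$,*
$$1+p_n(f)\ge d^{\,n(\delta(f)-\varepsilon)}.$$

In particular, $\log(1+p_{k!}(f))/(k!\log d)$ converges to $\delta(f)$ uniformly on $\mathcal P_d$.

Section 2 deduces Theorem 1, treating upper and lower semicontinuity together. Section 3 proves (a), and Sections 4 and 5 prove (b). The main observation is Lemma 6: if pairs of angles are written in base $d$, then at most $3d$ words of each length obstruct pulling back.

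Gao's entropy–dimension formula for abstract laminations [Ga, Theorem 1.2] is a separate statement. It is neither used nor reproved here.

### Sources of the ideas

No result of [Ga] is assumed, but several ideas come from it:

- horseshoes on strips, with a uniform bound on the return time;
- the pigeonhole argument against the critical values of $f^n$;
- the finite exceptional set of periodic angles.

Lemmas 4 and 5 have counterparts there, and our proof of Lemma 4 is essentially the same. Approximating entropy by horseshoes goes back to Misiurewicz and Szlenk [MS]. Our critical words are modeled on Buzzi's left constraints [Bu], which come from Hofbauer's work [Ho]. The way we cut words into pieces is in the spirit of Climenhaga and Thompson [CT].

## 2. Classical facts, and the deduction of Theorem 1

Let $G$ be the Green function of $f$, so that $G\circ f=d\cdot G$. The external ray $R(\theta)$ descends from infinity along the gradient of $G$. It is *smooth* if it continues to potential $0$. Otherwise it *crashes* into an escaping critical point of some iterate of $f$, and we stop it there.

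The map $f$ sends a smooth ray $R(\theta)$ onto the smooth ray $R(\sigma\theta)$. Only finitely many rays crash into a given point. If $R(\theta)$ is not smooth, then some $R(\sigma^k\theta)$ with $k\ge 0$ crashes into a critical point of $f$.

Write $A(z)$ for the set of angles of smooth rays landing at $z$. We use three classical facts; see [DH, Chapter 8], [GM, Appendices A and B], [Mi, §§10, 18] and [PZ].

- **(F1)** A smooth periodic ray lands at a repelling or parabolic periodic point. There are only finitely many parabolic periodic points.
- **(F2)** Suppose a smooth periodic ray of $f$ lands at a repelling periodic point $z$. Then for all $g\in\mathcal P_d$ near $f$, the ray of $g$ with the same angle is smooth and lands at the holomorphic continuation of $z$.
- **(F3)** If $f^k$ is locally injective at $z$, then $\sigma^k$ is injective on $A(z)$ and preserves its cyclic order.

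**Proof of Theorem 1, assuming Theorem 2.** Fix $f$. Let $E$ be the set of periodic angles whose ray for $f$ either crashes or lands at a parabolic point.

The set $E$ is finite. Indeed, every cycle of crashing angles contains one of the finitely many angles that crash into a critical point of $f$. If $z$ is parabolic, an iterate of $\sigma$ that fixes one angle of $A(z)$ fixes all periodic angles of $A(z)$, by (F3). So each of the finitely many parabolic points contributes finitely many angles.

Fix $n$, and consider the finitely many $\sigma^n$-fixed angles outside $E$. By (F1) and (F2), for $g$ near $f$ their rays are smooth and land. Moreover, two of them land together for $g$ exactly when they do for $f$. For either polynomial, the angles in $E$ account for at most $\#E$ further points counted by $p_n$. Hence
$$|p_n(g)-p_n(f)|\le \#E$$
for all $g$ in a neighborhood of $f$. The neighborhood depends on $n$, but the bound does not.

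Now let $\varepsilon>0$, and let $n$ be a multiple of $q(d,\varepsilon)$. For $g$ in this neighborhood, Theorem 2 gives
$$d^{\,n(\delta(g)-\varepsilon)}\le 1+p_n(g)\le(1+\#E)(1+p_n(f))\le 5d^3n^2(1+\#E)\,d^{\,n\delta(f)}.$$
The same holds with $f$ and $g$ interchanged and the same set $E$. Therefore
$$|\delta(g)-\delta(f)|\le\varepsilon+\frac{\log\bigl(5d^3n^2(1+\#E)\bigr)}{n\log d}.$$
If $n$ was chosen large enough, the right side is less than $2\varepsilon$. ∎

## 3. Strips and horseshoes

### Words

Regard angles as numbers in $[0,1)$, written in base $d$ with no infinite tail of digits $d-1$. A *letter* is an ordered pair of digits. An ordered pair of angles $x=(a,b)$ is then an infinite sequence of letters, on which $\sigma$ acts as the shift.

For a finite word $w$, write $|w|$ for its length and $wx$ for the concatenation. The pairs that begin with $w$ form a box
$$[w]=I_w\times J_w,$$
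where $I_w$ and $J_w$ are half-open intervals of length $d^{-|w|}$.

Call $w$ *diagonal* if each of its letters consists of two equal digits, that is, if $I_w=J_w$. This includes the empty word. Otherwise $w$ is *off-diagonal*, and $I_w\cap J_w=\emptyset$.

### Strips

A *ray pair* is an ordered pair of distinct angles whose rays are smooth and land together. We use the same name for the curve formed by the two rays and their landing point. This curve divides the plane into two parts.

Let $x=(a,b)$ and $y=(a',b')$ be disjoint ray pairs in an off-diagonal box $[u]$. Write $x<y$ if $a<a'$. In that case $b'<b$, because the curves do not cross.

The closed region $S(x,y)$ between the two curves is called a *strip in $[u]$*. It is simply connected. The rays it contains are those with angles in its two *channels*
$$[a,a']\subset I_u,\qquad [b',b]\subset J_u.$$
A ray pair $x'\in[u]$ disjoint from $x$ and $y$ lies in the strip exactly when $x<x'<y$.

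We say that a word $w$ *acts on* $S=S(x,y)$ if $f^{|w|}$ has a holomorphic inverse branch $h_w$ on a neighborhood of $S$ with the following property. For $\alpha$ in the first channel and $\beta$ in the second, $h_w$ sends the rays with angles $(\alpha,\beta)$ to the rays with angles $w(\alpha,\beta)$, near infinity.

An inverse branch is conformal and multiplies $G$ by a constant, so it carries smooth rays to smooth rays. Thus, if $w$ acts on $S$, then $wx$ and $wy$ are ray pairs and $h_w$ maps $S$ onto the strip
$$wS:=S(wx,wy).$$
Two inverse branches of the same iterate that agree at one point of $S$ agree on all of $S$. So *distinct words of equal length that act on $S$ map it to disjoint strips*.

**Lemma 3.** *Let $S$ be a strip in $[u]$ containing no critical value of $f^m$, and let $y\in[u]$ be a ray pair contained in $S$. If $|w|=m$ and $wy$ is a ray pair, then $w$ acts on $S$.*

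*Proof.* Since $S$ is simply connected, $f^{-m}(S)$ consists of $d^m$ disjoint copies of $S$. One of them contains the curve $wy$. Let $h$ be the corresponding inverse branch.

On each channel, $h$ induces a continuous branch of $\sigma^{-m}$. A channel is an interval in $[0,1)$, so this branch is $\theta\mapsto(\theta+j)/d^m$ for a constant $j$. In other words, it prefixes a fixed string of $m$ digits. Since $h(y)=wy$, the two strings form the word $w$. ∎

An *$(m,M)$-horseshoe*, where $m,M\ge1$, consists of a strip $S$ in some off-diagonal box $[u]$ and $M$ distinct words $w_1,\dots,w_M$ of length $m$ acting on $S$. We require each $w_iS$ to be a strip in $[u]$ contained in the interior of $S$.

**Lemma 4.** *If $f$ has an $(m,M)$-horseshoe, then $M\le d^{\,m\delta(f)}$, and $p_{km}(f)\ge M^k$ for all $k\ge1$.*

*Proof.* Write $h_i=h_{w_i}$. Given a sequence $i_1,i_2,\dots$ in $\{1,\dots,M\}$, put
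$$S_r=h_{i_1}\circ\dots\circ h_{i_r}(S).$$
These strips are nested, and their channels shrink to the two distinct angles $(a,b)=w_{i_1}w_{i_2}\cdots$. The rays $R(a)$ and $R(b)$ lie in every $S_r$.

Both rays are smooth. A crash point would lie in every $S_r$, as these sets are closed, and would be a critical point of $f^{mr}$ for large $r$. But $S_r$ is the image of an inverse branch of $f^{mr}$.

For large $T$, the set $D=\operatorname{int}S\cap\{G<T\}$ is a Jordan domain, and each $h_i$ maps $\overline D$ to a compact subset of $D$. By the Schwarz–Pick lemma, the $h_i$ uniformly contract the hyperbolic metric of $D$. Hence the compact sets
$$h_{i_1}\circ\dots\circ h_{i_r}(\overline D)=S_r\cap\{G\le Td^{-mr}\}$$
shrink to a point, and both rays land there.

Different sequences give different landing points, because the strips $w_iS$ are disjoint. The sequences of period dividing $k$ therefore show that $p_{km}(f)\ge M^k$.

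Disjointness also shows that the intervals $I_{w_i}$ are distinct. So the angles $a$ obtained above are all the numbers whose base-$d^m$ digits lie in a fixed set of size $M$. They form a subset of $B(f)$ of dimension $\log M/(m\log d)$. ∎

**Proof of Theorem 2(a).** The points counted by $p_n=p_n(f)$ are permuted by $f$, in at least $p_n/n$ cycles. Two distinct angles differ in some digit. So each cycle contains the landing point of a $\sigma^n$-fixed ray pair whose first letter is off-diagonal. Hence, for some off-diagonal letter $u$, the box $[u]$ contains $k\ge p_n/(d^2n)$ pairwise disjoint $\sigma^n$-fixed ray pairs.

Put $r=\lfloor k/(dn)\rfloor$. Since $p_n\le d^3n^2(r+1)$, it suffices to show that $r\le d^{\,n\delta(f)}+2$. We may assume $r\ge3$.

List the ray pairs in increasing order, and form $dn$ disjoint groups of $r$ consecutive ones. These groups span disjoint strips, while $f^n$ has at most $(d-1)n$ critical values. So for some group $y_1<\dots<y_r$, the strip $S=S(y_1,y_r)$ contains no critical value of $f^n$.

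Let $w_i$ consist of the first $n$ letters of $y_i$. These words are distinct, begin with $u$, and satisfy $w_iy_i=y_i$. By Lemma 3 they act on $S$.

For $1<i<r$, the strip $w_iS$ contains $y_i\subset\operatorname{int}S$. It is disjoint from $w_1S\cup w_rS$, which contains $\partial S$. So it lies in $\operatorname{int}S$. This is an $(n,r-2)$-horseshoe, and Lemma 4 gives $r-2\le d^{\,n\delta(f)}$. ∎

## 4. Critical words

We first discard a set of angles of dimension zero, so that the remaining ray pairs are disjoint.

**Lemma 5.** *For every point $z$ of the Julia set, $\dim_HA(z)=0$.*

*Proof.* The Julia set contains no periodic critical point, so the orbit of $z$ meets the critical points only finitely often. We have $A(z)\subset\sigma^{-j}A(f^j(z))$ for all $j$. Replacing $z$ by an iterate, we may therefore assume that its orbit contains no critical point.

Let $\theta$ increase through $A(z)\subset[0,1)$. By (F3), $\sigma^k\theta$ moves monotonically and at most once around the circle. So each digit of $\theta$ changes at most $d$ times, and the string of the first $n$ digits takes at most $dn+1$ values. Thus $A(z)$ is covered by $dn+1$ intervals of length $d^{-n}$, for every $n$. ∎

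Only countably many points $z$ have $\#A(z)\ge3$. Indeed, choosing three angles for each such point gives pairwise disjoint triangles inscribed in the unit circle. Let $Z$ be the union of the grand orbits of these points and of the critical points. Then $Z$ is countable.

A *leaf* is a ray pair that lands outside $Z$. The definition of $Z$, (F3) and Lemma 5 give the following properties.

- Two leaves are either disjoint or the same curve. In particular, the leaves in an off-diagonal box are pairwise disjoint and linearly ordered.
- A ray pair $x$ is a leaf if and only if $\sigma x$ is a leaf.
- The first angles of the leaves form a set of dimension $\delta(f)$.

A word is *admissible* if some leaf begins with it. Subwords of admissible words are admissible.

The *cap* of a leaf $(a,b)$ is the closed side of the curve that contains the rays with angles between $a$ and $b$ in $[0,1)$. A *region* of a word $w$ is

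- the strip between two distinct leaves in $[w]$, if $w$ is off-diagonal;
- the cap of a leaf in $[w]$, if $w$ is diagonal.

In both cases, every ray in the region has its angle in $I_w\cup J_w$. Call $w$ *critical* if one of its regions contains a critical value of $f$.

**Lemma 6.**

(a) *There are at most $3d$ critical words of each length.*

(b) *The longest diagonal suffix of an admissible off-diagonal word is critical.*

(c) *Let $\ell$ be a letter, and let $w$ be off-diagonal and not critical. If $\ell w$ is admissible, then $\ell$ acts on every region of $w$ and maps it to a region of $\ell w$.*

*Proof.* (a) Let $|w|=|w'|$, and suppose a region $U$ of $w$ meets a region $U'$ of $w'$. Regions are connected, so the boundary of one meets the other. Say a boundary leaf of $U'$ meets $U$. Since leaves are disjoint or equal as curves, this leaf lies in $U$. So both its angles lie in $I_w\cup J_w$.

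If both words are diagonal, it follows that $w'=w$. If both are off-diagonal, it follows that $\{I_{w'},J_{w'}\}=\{I_w,J_w\}$. Thus each of the at most $d-1$ critical values lies in regions of at most one diagonal word and two off-diagonal words of a given length.

(b) Let $w$ be this suffix, possibly empty. Some leaf $x$ begins with $\ell w$, where $\ell$ is an off-diagonal letter. The cap of $\sigma x$ is a region of $w$.

Suppose this cap contains no critical value. As in Lemma 3, some inverse branch of $f$ on the cap maps $\sigma x$ to $x$. The angles of the cap form a single interval in $[0,1)$, so the branch prefixes the same digit to all of them. Then $\ell$ is diagonal, a contradiction.

(c) Choose a leaf $\ell y$ with $y\in[w]$. Given a region $S$ of $w$, enlarge it if necessary to a region $S'$ of $w$ containing the leaf $y$. Since $w$ is not critical, $S'$ contains no critical value. By Lemma 3, $\ell$ acts on $S'$, and hence on $S$. The boundary ray pairs of $\ell S$ lie in $[\ell w]$, and they are leaves because their shifts are. ∎

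## 5. Horseshoes with bounded return time

Let $W_n$ be the set of admissible words of length $n$ whose first letter is off-diagonal. We first bound its size from below, with a constant independent of $f$.

**Lemma 7.** *If $0<t<\delta(f)$, then for every $n\ge1$,*
$$\#W_n\ge\frac{1-d^{-t}}{3d}\,d^{\,tn}.$$

*Proof.* A *block* is an admissible word $wv$ with $w\in W_n$ and $v$ diagonal, possibly empty. Given $w$ and $|v|$, the longest diagonal suffix of the block has a known length and determines $v$. By Lemma 6(a) and (b), there are at most $3d$ possibilities for it. Hence
$$\Lambda:=\sum_{\text{blocks }e}d^{-t|e|}\le \#W_n\cdot\frac{3d\cdot d^{-tn}}{1-d^{-t}}.$$
It remains to show that $\Lambda\ge1$.

All shifts of a leaf are pairs of distinct angles, so a leaf has infinitely many off-diagonal letters. It is therefore a finite diagonal word followed by an infinite concatenation of blocks.

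For each $k$, the first angles of these infinite concatenations are covered by the intervals $I_{e_1\cdots e_k}$, where $e_1,\dots,e_k$ are blocks. These intervals have length at most $d^{-k}$, and the $t$-th powers of their lengths sum to at most $\Lambda^k$. If $\Lambda<1$, these angles thus form a set of dimension at most $t$. The first angles of leaves lie in countably many affine copies of this set. So $\delta(f)\le t$, a contradiction. ∎

Fix an integer $N\ge1$, and call a word *long* if its length is at least $N$. Let $u$ be an off-diagonal word of length $N$. A *return at $u$* is an admissible word that begins with $u$, ends with $u$, and has no long critical suffix. The two copies of $u$ may overlap or coincide.

**Lemma 8.** *If there are $M+2\ge3$ returns at $u$ of length $N+m$, then $f$ has an $(m,M)$-horseshoe.*

*Proof.* At most one return at $u$ has length $N$, so $m\ge1$. Write the returns as $w_0u,\dots,w_{M+1}u$. Choose leaves $y_i\in[w_iu]\subset[u]$, and number the returns so that $y_0<\dots<y_{M+1}$. Then $S=S(y_0,y_{M+1})$ is a region of $u$.

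Every long suffix of $w_iu$ is admissible, off-diagonal and not critical. So we can apply Lemma 6(c) to the letters of $w_i$, from right to left. It follows that $w_i$ acts on $S$ and that $w_iS$ is a region of $w_iu$. In particular, $w_iS$ is a strip in $[u]$.

Let $1\le i\le M$, and let $x$ be a boundary leaf of $w_iS$. Suppose $x\le y_0$. Then each angle of $y_0$ lies between the corresponding angles of $x$ and $y_i$. Both $x$ and $y_i$ lie in the box $[w_iu]$, so $y_0$ does too, which is false. Hence $x>y_0$, and likewise $x<y_{M+1}$. Thus $w_iS\subset\operatorname{int}S$ for $1\le i\le M$. ∎

**Proposition 9.** *For $0<s<t$ there is an integer $n=n(d,s,t)$ such that every $f\in\mathcal P_d$ with $\delta(f)>t$ has an $(m,M)$-horseshoe with $m\le n$ and $M\ge d^{\,sm}$.*

*Proof.* Choose $N$ so that $3d\sum_{k\ge N}d^{-sk}\le\frac12$, and put $K=d^{2N}$. Then choose $n$ so large that
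$$\frac{1-d^{-t}}{3d}\,d^{(t-s)n}>2K(8Kn)^K.\tag{1}$$
These choices do not depend on $f$.

Give each word $w$ the *weight* $d^{-s|w|}$. By Lemma 6(a), the long critical words have total weight at most $\frac12$. So their finite concatenations, including the empty one, have total weight at most $2$.

We cut each $w\in W_n$ into pieces, starting from the right. Let $v$ be the prefix that remains, and repeat the following step until $|v|<N$.

- If $v$ has a long critical suffix, cut off one such suffix.
- Otherwise, let $u$ consist of the last $N$ letters of $v$. The word $v$ is off-diagonal, so $u$ is off-diagonal by Lemma 6(b). Cut off the suffix of $v$ that starts at the *first* occurrence of $u$. This suffix is a return at $u$.

After a cut of the second kind, $u$ does not occur in what remains. There are $K$ words of length $N$, so there are at most $K$ such cuts. Thus
$$w=v\,C_0\,r_1\,C_1\cdots r_K\,C_K,$$
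where $|v|<N$, each $C_j$ is a possibly empty concatenation of long critical words, and each $r_j$ is empty or a return.

There are fewer than $K$ choices for $v$. Let $\rho$ be the total weight of all returns of length at most $n$. Weights multiply under concatenation, so
$$\#W_n\cdot d^{-sn}\le K\,2^{K+1}(1+\rho)^K.\tag{2}$$

Suppose that for every $u$ and every $0\le m<n$ there are at most $3d^{\,sm}$ returns at $u$ of length $N+m$. Then $\rho\le3Kn$, and the right side of (2) is at most $2K(8Kn)^K$. By Lemma 7, this contradicts (1).

So for some $u$ and some $m<n$, there are more than $3d^{\,sm}\ge d^{\,sm}+2$ returns at $u$ of length $N+m$. Lemma 8 gives the required horseshoe. ∎

**Proof of Theorem 2(b).** We may assume $\varepsilon<1$. Put $\eta=\varepsilon/2$. Apply Proposition 9 to $(s,t)=(j\eta,(j+1)\eta)$ for each integer $1\le j\le1/\eta$. Let $n_0$ be the largest of the resulting bounds, and put $q=n_0!$.

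If $\delta(f)\le\varepsilon$, there is nothing to prove. Otherwise $2\eta<\delta(f)\le1$, so one of these $j$ satisfies
$$(j+1)\eta<\delta(f)\le(j+2)\eta.$$
Then $f$ has an $(m,M)$-horseshoe with $m\le n_0$ and $M\ge d^{\,j\eta m}$. If $q$ divides $n$, then so does $m$, and Lemma 4 gives
$$p_n(f)\ge M^{n/m}\ge d^{\,j\eta n}\ge d^{\,n(\delta(f)-\varepsilon)}.$$
This completes the proof of Theorem 2, and hence of Theorem 1. ∎

## References

[Bu] J. Buzzi, *Subshifts of quasi-finite type*, Invent. Math. 159 (2005), 369–406.

[CT] V. Climenhaga and D. J. Thompson, *Intrinsic ergodicity beyond specification: β-shifts, S-gap shifts, and their factors*, Israel J. Math. 192 (2012), 785–817.

[DH] A. Douady and J. H. Hubbard, *Étude dynamique des polynômes complexes*, Publ. Math. d'Orsay, 1984–85. English version: *Exploring the Mandelbrot set. The Orsay Notes*.

[DS] D. Dudko and D. Schleicher, *Core entropy of quadratic polynomials*, with an appendix by W. Jung, Arnold Math. J. 6 (2020), 333–385.

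[Ga] Y. Gao, *Continuity of biaccessibility dimension for polynomials*, arXiv:2610.22870 (2026).

[GM] L. R. Goldberg and J. Milnor, *Fixed points of polynomial maps. Part II. Fixed point portraits*, Ann. Sci. École Norm. Sup. (4) 26 (1993), 51–98.

[GT] Y. Gao and G. Tiozzo, *The core entropy for polynomials of higher degree*, J. Eur. Math. Soc. 24 (2022), 2555–2603.

[Ho] F. Hofbauer, *On intrinsic ergodicity of piecewise monotonic transformations with positive entropy*, Israel J. Math. 34 (1979), 213–237.

[Ke] J. Kewarth, *The local Hölder exponent of core entropy*, arXiv:2611.36712 (2026).

[Mi] J. Milnor, *Dynamics in One Complex Variable*, 3rd ed., Princeton University Press, 2006.

[MS] M. Misiurewicz and W. Szlenk, *Entropy of piecewise monotone mappings*, Studia Math. 67 (1980), 45–63.

[PZ] C. L. Petersen and S. Zakeri, *Periodic points and smooth rays*, Conform. Geom. Dyn. 25 (2021), 170–178.

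[Th] W. P. Thurston, H. Baik, Y. Gao, J. H. Hubbard, Tan Lei, K. A. Lindsey and D. P. Thurston, *Degree-d-invariant laminations*, arXiv:1906.05324.

[Ti] G. Tiozzo, *Continuity of core entropy of quadratic polynomials*, Invent. Math. 203 (2016), 891–921.
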